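\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Str}{\mathrm{Str}}
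\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\inv}{\mathrm{inv}}
\font\wncyr=wncyr10
\newcommand{\sha}{\text{\wncyr X}}

\begin{document}

\title{Fine Selmer groups and the common zeros of signed $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $p$ an odd prime of good reduction with $a_p=0$. We determine the exact relation between Greenberg's problem on the fine Selmer group of $E$ and the problem of Kurihara--Pollack on the greatest common divisor of the plus and minus $p$-adic $L$-functions. Granting the Main Conjecture, the second problem has a positive answer if and only if the first one does, the $p$-primary Tate--Shafarevich group of $E/\Q$ is finite, and the strict $p$-adic regulators of the higher cyclotomic layers are nonzero. We also show that a positive answer to Greenberg's problem forces the $p$-adic height pairing on $E(\Q)$ to be non-degenerate.
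\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E/\Q$ and an odd prime $p$ at which $E$ has good reduction with $a_p=0$. Write $\Q_\infty=\bigcup_n\Q_n$ for the cyclotomic $\Z_p$-extension of $\Q$, where $[\Q_n:\Q]=p^n$. Choose a topological generator $\gamma$ of $\Gamma={\rm Gal}(\Q_\infty/\Q)$, so that $\Lambda=\Z_p[[\Gamma]]=\Z_p[[X]]$ with $X=\gamma-1$. Put $\Phi_0=X$ and $e_0={\rm rank}_\Z E(\Q)$, and for $n\geq 1$ put
\[
\Phi_n=\frac{\gamma^{p^n}-1}{\gamma^{p^{n-1}}-1},\qquad
e_n=\frac{{\rm rank}_\Z E(\Q_n)-{\rm rank}_\Z E(\Q_{n-1})}{p^n-p^{n-1}}.
\]
By theorems of Kato \cite{Kato} and Rohrlich \cite{Roh}, the integers $e_n$ vanish for $n\gg0$.

The \emph{fine} (or \emph{strict}) Selmer group of $E$ over $\Q_\infty$ consists of the everywhere locally trivial classes in $\rH^1(\Q_\infty,E[p^\infty])$. Its Pontryagin dual $\Y$ is a torsion $\Lambda$-module, and we let $g$ be a characteristic power series for $\Y$. Greenberg asked (see \cite[Problem~0.7]{KP}) whether
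\begin{equation}\label{eq:Gr}\tag{Gr}
g\;\doteq\;\prod_{n\geq 0,\;e_n\geq 1}\Phi_n^{e_n-1},
\end{equation}
where $\doteq$ means equality up to a unit in $\Lambda$. On the analytic side, Kurihara and Pollack asked \cite[Problem~3.2]{KP} whether the signed $p$-adic $L$-functions $L_p^\pm$ of \cite{Pol} satisfy
\begin{equation}\label{eq:KP}\tag{KP}
\gcd(L_p^+,L_p^-)\;\doteq\;X^{e_0}\prod_{n\geq 1,\;e_n\geq 1}\Phi_n^{e_n-1}.
\end{equation}

The similarity of the two formulas raises the question of whether they are equivalent. Relations between them were first obtained, under additional hypotheses, in \cite[\S3]{KP}. Lei--Sujatha \cite{LS} later compared the non-cyclotomic irreducible factors of the two left-hand sides, and Lei \cite{Lei} established versions of both formulas with Mordell--Weil groups in place of Selmer groups.

In this note we complete the comparison by computing the multiplicities of the cyclotomic factors. It turns out that \eqref{eq:KP} amounts to \eqref{eq:Gr} together with a non-degeneracy statement for $p$-adic heights over the layers $\Q_n$ with $n\geq1$, while no such condition arises at $n=0$.

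\subsection{Main results}

Let $\X^\pm$ be the Pontryagin duals of the signed Selmer groups of $E$ over $\Q_\infty$ defined by Kobayashi \cite{Kob}, let $\xi^\pm$ be their characteristic power series, and set
\[
d:=\gcd(\xi^+,\xi^-).
\]
Kobayashi's Main Conjecture is the assertion that
\begin{equation}\label{eq:MC}\tag{MC}
\xi^\pm\doteq L_p^\pm.
\end{equation}
It was proved by Pollack--Rubin \cite{PolRub} for CM curves; see \cite{BSTW} for the semistable case.

Every complement to the Hodge filtration in $\rH^1_{\rm dR}(E/\Q)\otimes\overline{\Q}_p$ gives rise to a cyclotomic $p$-adic height pairing on $E(\Q_n)$ (see \S\ref{subsec:heights}). We call \emph{canonical} the two pairings attached to the eigenlines of Frobenius. All of these pairings have the same restriction to
\[
\bigl\{x\in E(\Q_n)\otimes\Q_p\;:\;\Phi_n\cdot x=0,\ \res_p(x)=0\bigr\},
\]
where $\res_p$ is the localization at the unique prime of $\Q_n$ above $p$. We let $\Reg_n^{\rm str}$ be the discriminant of this restriction in some basis. If $e_n\leq1$, the above space is zero and $\Reg_n^{\rm str}=1$. Finally, let $r_p$ be the $\Z_p$-corank of $\Sel_{p^\infty}(E/\Q)$, and let $\iota$ be the involution of $\Lambda$ sending $\gamma$ to $\gamma^{-1}$.

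\begin{thmintro}\label{thm:A}
Let $E/\Q$ be an elliptic curve and $p$ an odd prime of good reduction with $a_p=0$.
\begin{itemize}
\item[(i)] We have the divisibilities $g\mid d$ and $d\mid X\,g\,g^\iota$ in $\Lambda$.
\item[(ii)] If \eqref{eq:Gr} holds, then
\[
d\;\doteq\;X^{r_p}\prod_{n\geq1,\;e_n\geq1}\Phi_n^{e_n-1+\delta_n},\qquad
\delta_n=\begin{cases}0&\text{if $\Reg_n^{\rm str}\neq0$,}\\ 1&\text{if $\Reg_n^{\rm str}=0$,}\end{cases}
\]
and either $r_p=e_0$ or $(e_0,r_p)=(0,1)$.
\item[(iii)] The equality
\[
d\;\doteq\;X^{e_0}\prod_{n\geq1,\;e_n\geq1}\Phi_n^{e_n-1}
\]
holds if and only if \eqref{eq:Gr} holds, $\sha(E/\Q)[p^\infty]$ is finite, and $\Reg_n^{\rm str}\neq0$ for all $n\geq1$.
\end{itemize}
\end{thmintro}

Theorem~\ref{thm:A} does not rely on \eqref{eq:MC} or on any assumption about the image of Galois. For the analytic $p$-adic $L$-functions it has the following consequence.

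\begin{corintro}\label{cor:B}
Assume that \eqref{eq:MC} holds, or that the $p$-adic Galois representation of $E$ is surjective. Then \eqref{eq:KP} is equivalent to the conjunction of \eqref{eq:MC}, \eqref{eq:Gr}, the finiteness of $\sha(E/\Q)[p^\infty]$, and the nonvanishing of $\Reg_n^{\rm str}$ for all $n\geq1$.

In particular, suppose that \eqref{eq:MC} holds, that $e_n\leq 1$ for all $n\geq1$, and that either $E(\Q)$ is infinite or $L(E,1)\neq0$. Then \eqref{eq:Gr} and \eqref{eq:KP} are equivalent.
\end{corintro}

In the last assertion the rank of $E(\Q)$ is arbitrary, and nothing is assumed about $p$-adic heights over $\Q$. This is possible because the non-degeneracy needed at $n=0$ is already contained in \eqref{eq:Gr}. To state the result, for a character $\chi$ of $\Gamma$ of order $p^n$ write $M_\chi$ for the $\chi$-eigenspace of $E(\Q_n)\otimes\Q_p(\chi)$, and $\sha_\chi$ for that of $T_p\sha(E/\Q_n)\otimes_{\Z_p}\Q_p(\chi)$. Put $\bar\chi=\chi^{-1}$.

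\begin{thmintro}\label{thm:C}
Let $n\geq0$ be such that $e_n\geq1$, and let $\chi$ have order $p^n$. The following are equivalent:
\begin{itemize}
\item[(a)] $\ord_{\Phi_n}(g)=e_n-1$.
\item[(b)] $\sha_\chi=0$, and at least one of the two canonical $p$-adic height pairings is non-degenerate on $M_\chi\times M_{\bar\chi}$.
\end{itemize}
For $n=0$ they are also equivalent to each of the following:
\begin{itemize}
\item[(c)] $\sha(E/\Q)[p^\infty]$ is finite, and both canonical pairings are non-degenerate on $E(\Q)\otimes\Q_p$.
\item[(d)] $\min\{\ord_X(\xi^+),\ord_X(\xi^-)\}=e_0$.
\end{itemize}
\end{thmintro}

\begin{rem}
Thus \eqref{eq:Gr} implies the supersingular form of Schneider's conjecture on the non-degeneracy of $p$-adic heights. For $n=0$, the known results go from heights to orders of vanishing. When $\sha(E/\Q)[p^\infty]$ is finite and $\Reg_0^{\rm str}\neq0$, statement (a) is due to Wuthrich \cite{Wut}, and (d) was deduced by Castella \cite{Cas} from a formula of Perrin-Riou \cite[\S3.4]{PR}; both authors also compute the leading term. The link between (c) and (d) is implicit in \cite{PR} and \cite{Cas}, and (a) is closely related to the nonvanishing of the Bockstein regulator of Burns--Kurihara--Sano \cite{BKS}.
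\end{rem}

\begin{rem}
We do not prove either \eqref{eq:Gr} or \eqref{eq:KP} in general, and we cannot rule out the vanishing of $\Reg_n^{\rm str}$ when $e_n\geq2$. Our results do allow one to pass from one problem to the other. For instance, if the fine Selmer group is finite, then $e_n\leq 1$ for all $n$ (by Lemmas~\ref{lem:layers} and~\ref{lem:boc}), and Theorem~\ref{thm:A} gives $d\doteq X^{r_p}$.
\end{rem}

\subsection{Outline of the proof}

The global Iwasawa cohomology of $E$ is a free $\Lambda$-module of rank one, and its local counterpart at $p$ is free of rank two. Let $\bz$ be a generator of the former, and let $c\in\Lambda$ be the greatest common divisor of the two coordinates of $\res_p(\bz)$. As in \cite[\S5.2]{Cas}, the power series $\xi^\pm$ are obtained by applying the signed Coleman maps to the single vector $g\cdot\res_p(\bz)$. This gives
\[
d\doteq X^\tau\cdot c\cdot g,\qquad\tau\in\{0,1\},
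\]
and the problem becomes that of computing $c$ and $\tau$.

We first show that divisibility of $\res_p(\bz)$ produces classes in the fine Selmer group, so that $c$ divides $g^\iota$. We then work at a character $\chi$ of finite order, where \eqref{eq:Gr} translates into the surjectivity of a Bockstein map. The kernel of this map is spanned by the specialization of $\bz$, and so $\Phi_n$ divides $c$ precisely when the strict regulator vanishes. At the trivial character, a global reciprocity law shows that $\tau$ drops from $1$ to $0$ whenever $X$ divides $c$. The two changes cancel, which explains why $\Reg_0^{\rm str}$ is absent from Theorem~\ref{thm:A}.

\section{Iwasawa cohomology and the fine Selmer group}

In this section we introduce the element $c$ and bound it in terms of $\Y$.

\subsection{Iwasawa cohomology}\label{subsec:Iw}

Let $T=T_pE$ and $V=T\otimes\Q_p$. Let $S$ consist of $p$ and the primes of bad reduction, and let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. Put $\bT=T\otimes_{\Z_p}\Lambda$, on which $\sigma\in G_S$ acts as $\sigma\otimes[\sigma]^{-1}$, and set
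\[
\HH^i=\rH^i(G_S,\bT),\qquad\HH^i_\ell=\rH^i(\Q_\ell,\bT)\quad(\ell\in S).
\]
We let $\Gamma$ act on $\Y$ and $\X^\pm$ by $(\gamma f)(s)=f(\gamma^{-1}s)$. Poitou--Tate duality then gives an isomorphism of $\Lambda$-modules
\begin{equation}\label{eq:Y}
\Y\simeq\ker\Bigl(\HH^2\rightarrow\bigoplus_{\ell\in S}\HH^2_\ell\Bigr).
\end{equation}

Since $p$ is odd and supersingular, $E(\Q_p)[p]=0$. By local duality and the local Euler characteristic formula, it follows that $\HH^1_p$ is free of rank two. For $\ell\neq p$ the module $\HH^1_\ell$ is torsion, because $\HH^1_\ell/X\HH^1_\ell$ injects into the finite group $\rH^1(\Q_\ell,T)$.

The cohomology of $G_S$ with values in $\bT$ is computed by a perfect complex whose formation commutes with change of coefficients (see \cite[Prop.~1.6.5]{FK}). As $G_S$ has $p$-cohomological dimension at most $2$ and $E(\Q)[p]=0$, we may take this complex to be
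\begin{equation}\label{eq:complex}
P^1\xrightarrow{\;A\;}P^2,
\end{equation}
with $P^i$ free of finite rank and placed in degree $i$. Thus $P^\bullet\otimes_\Lambda N$ computes $\rH^\bullet(G_S,\bT\otimes_\Lambda N)$, functorially in $N$, whenever $N$ is finitely generated or a union of finite $\Lambda$-modules. The global Euler characteristic formula gives ${\rm rank}\,P^1={\rm rank}\,P^2+1$.

By \cite[Thm.~12.4]{Kato}, $\HH^2$ is a torsion module. Hence $\HH^1=\ker(A)$ has rank one, and since $\Lambda$ is factorial we have
\[
\HH^1=\Lambda\bz
\]
for a vector $\bz\in P^1$ whose coordinates have no common factor.

\subsection{Local divisibility}

\begin{defi}\label{def:c}
Let $c\in\Lambda$ be a greatest common divisor of the coordinates of $\res_p(\bz)$ in a basis of $\HH^1_p$, and write
\[
\res_p(\bz)=c\cdot\bw,
\]
where $\bw\in\HH^1_p$ has coprime coordinates.
\end{defi}

The next result is in the spirit of Wingberg's duality theorem \cite{Win} and of the arguments in \cite{LS}. We give a direct proof which applies to all height one primes at once. Write $\Y^\iota$ for the module $\Y$ with $\Lambda$ acting through $\iota$.

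\begin{prop}\label{prop:c}
There is a $\Lambda$-linear map $\Y^\iota\rightarrow\Lambda/(c)$ with finite cokernel. In particular, $c$ is nonzero and divides $g^\iota$.
\end{prop}

\begin{proof}
Let $\bD={\rm Hom}_{\rm cont}(\Lambda,\Q_p/\Z_p)$, with the action $(\lambda f)(\mu)=f(\lambda\mu)$. This is a divisible $\Lambda$-module. Shapiro's lemma identifies $\rH^1(G_S,\bT\otimes_\Lambda\bD)$ with the group of classes in $\rH^1(\Q_\infty,E[p^\infty])$ unramified outside $S$, with its natural $\Lambda$-action. The fine Selmer group corresponds to the classes with trivial restriction to $\Q_\ell$ for all $\ell\in S$.

An element $f\in\bD$ defines a map $\Lambda\rightarrow\bD$, $\lambda\mapsto\lambda f$, and hence a map $f_*$ on cohomology. Consider the $\Lambda$-linear map
\begin{equation}\label{eq:push}
\bD\rightarrow\rH^1(G_S,\bT\otimes_\Lambda\bD)\subset P^1\otimes_\Lambda\bD,\qquad f\mapsto f_*(\bz)=\bz\otimes f.
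\end{equation}
Its kernel is $\bD[I]$, where $I$ is the ideal generated by the coordinates of $\bz$. As $I$ lies in no height one prime, this kernel is finite.

Let $\ell\in S\smallsetminus\{p\}$, and choose a nonzero $\lambda\in\Lambda$ killing $\res_\ell(\bz)$. Any $f\in\bD$ can be written as $\lambda f'$, and so
\[
\res_\ell(f_*\bz)=f'_*(\lambda\cdot\res_\ell(\bz))=0.
\]
If $cf=0$, then also $\res_p(f_*\bz)=(cf)_*(\bw)=0$. Therefore \eqref{eq:push} sends $\bD[c]$ into the fine Selmer group, with finite kernel. Passing to Pontryagin duals yields the required map. The last assertion follows because $\Y$ is torsion.
\end{proof}

\section{Signed Coleman maps}

\subsection{Results of Kobayashi and Kurihara--Pollack}

For $\mathbf{x}\in\HH^1_p$, let $\mathbf{x}_\one$ denote its image in $\rH^1(\Q_p,V)$. We write $\rH^1_f(\Q_p,V)$ for the image of the local Kummer map. The following is all that we shall need about signed Selmer groups.

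\begin{thm}\label{thm:Col}
There are $\Lambda$-linear maps ${\rm Col}^\pm:\HH^1_p\rightarrow\Lambda$ with the following properties.
\begin{itemize}
\item[(i)] For each sign there is an exact sequence
\[
0\rightarrow\HH^1\xrightarrow{{\rm Col}^\pm\circ\,\res_p}\Lambda\rightarrow\X^\pm\rightarrow\Y\rightarrow0.
\]
\item[(ii)] The map $({\rm Col}^+,{\rm Col}^-):\HH^1_p\rightarrow\Lambda^{\oplus2}$ is injective, with cokernel isomorphic to $\Lambda/(X)$.
\item[(iii)] For each sign, $X$ divides ${\rm Col}^\pm(\mathbf{x})$ if and only if $\mathbf{x}_\one\in\rH^1_f(\Q_p,V)$.
\item[(iv)] Kato's zeta element in $\HH^1\otimes\Q_p$ is sent to $L_p^\pm$ by ${\rm Col}^\pm\circ\res_p$.
\end{itemize}
Moreover, if the $p$-adic Galois representation of $E$ is surjective, then $\xi^\pm$ divides $L_p^\pm$ in $\Lambda$.
\end{thm}

\begin{proof}
For (i) see \cite[Thms.~6.2 and 7.3]{Kob}, and for (ii) see \cite[Prop.~1.2]{KP}. Part (iii) holds because the constant term of ${\rm Col}^\pm(\mathbf{x})$ is a fixed nonzero multiple of the dual exponential of $\mathbf{x}_\one$ \cite[\S8]{Kob}. Part (iv) and the final assertion are \cite[Thms.~6.3 and 4.1]{Kob}.
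\end{proof}

\subsection{The greatest common divisor}

\begin{prop}\label{prop:gcd}
We have $d\doteq X^\tau\cdot c\cdot g$, where $\tau=1$ if $\bw_\one\in\rH^1_f(\Q_p,V)$, and $\tau=0$ otherwise.
\end{prop}

\begin{proof}
Taking characteristic ideals in Theorem~\ref{thm:Col}(i), as in \cite[\S5.2]{Cas}, we obtain
\begin{equation}\label{eq:xi}
\xi^\pm\doteq g\cdot{\rm Col}^\pm(\res_p(\bz))=c\cdot g\cdot{\rm Col}^\pm(\bw).
\end{equation}
By Theorem~\ref{thm:Col}(ii), the matrix of $({\rm Col}^+,{\rm Col}^-)$ has determinant $X$ up to a unit. Multiplying by the adjugate matrix, we see that a common divisor of ${\rm Col}^+(\bw)$ and ${\rm Col}^-(\bw)$ divides both coordinates of $X\bw$, and hence divides $X$. Theorem~\ref{thm:Col}(iii) decides whether $X$ itself is a common divisor.
\end{proof}

\section{Computations at characters of finite order}

Throughout this section, $\chi$ is a character of $\Gamma$ of order $p^n$ and $k=\Q_p(\chi)$. We view $k$ via $\chi$ as the residue field of the discrete valuation ring $R=\Lambda_{(\Phi_n)}$, and put $V_\chi=\bT\otimes_\Lambda k$. The Weil pairing identifies $V_{\bar\chi}$ with $V_\chi^*(1)$. The trivial character is denoted by $\one$.

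\subsection{Selmer groups}

Since $E$ has finite torsion over every local field that occurs here, local duality and the local Euler characteristic formula show that $\rH^i(\Q_\ell,V_\chi)=0$ unless $(i,\ell)=(1,p)$. The space $\rH^1(\Q_p,V_\chi)$ is two-dimensional, and the Kummer image $\rH^1_f(\Q_p,V_\chi)$ is a line in it, orthogonal to $\rH^1_f(\Q_p,V_{\bar\chi})$. Consider
\[
\Str_\chi\subset\Sel_\chi\subset H_\chi:=\rH^1(G_S,V_\chi),
\]
where $\Str_\chi$ is the kernel of $\res_p$ and $\Sel_\chi$ is the inverse image of $\rH^1_f(\Q_p,V_\chi)$. There is an exact sequence
\[
0\rightarrow M_\chi\rightarrow\Sel_\chi\rightarrow\sha_\chi\rightarrow0,
\]
and $\dim_kM_\chi=e_n$. The characters of order $p^n$ are all conjugate over $\Q_p$, so the dimensions of these spaces depend only on $n$. Put
\[
s_n:=\dim_k\Str_\chi=\dim_k\Str_{\bar\chi}.
\]

As the local groups $\rH^2(\Q_\ell,V_\chi)$ vanish, Poitou--Tate duality (see \cite[Ch.~5]{Nek06}) provides a perfect pairing
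\[
(\cdot,\cdot)_{\rm PT}:\rH^2(G_S,V_\chi)\times\Str_{\bar\chi}\rightarrow k.
\]
We recall its description in terms of continuous cochains. Given cocycles $a$ and $y$ representing the two classes, choose a $2$-cochain $\rho$ of $G_S$ with values in $k(1)$ such that $\partial\rho=a\cup y$. For each $\ell\in S$, choose $t_\ell\in V_{\bar\chi}$ with $\partial t_\ell=\res_\ell(y)$. Then
\begin{equation}\label{eq:PT}
(a,y)_{\rm PT}=\sum_{\ell\in S}\inv_\ell\bigl(a\cup t_\ell-\rho\bigr),
\end{equation}
where we omit the restriction maps from the notation.

\begin{lemma}\label{lem:layers}
We have $\dim_kH_\chi=s_n+1$. If $e_n\geq1$, then
\[
\res_p(M_\chi)=\res_p(H_\chi)=\rH^1_f(\Q_p,V_\chi)
\qquad\text{and}\qquad s_n=e_n-1+\dim_k\sha_\chi.
\]
\end{lemma}

\begin{proof}
From \eqref{eq:complex} we get $\dim H_\chi=1+\dim\rH^2(G_S,V_\chi)=1+s_n$. In particular, $\res_p(H_\chi)$ is a line.

Suppose $e_n\geq1$, and let $P\in E(\Q_n)$ be a point of infinite order killed by $\Phi_n$. Its $p$-adic logarithm is nonzero and is killed by $\Phi_n$. Since $\Phi_n$ is irreducible over $\Q_p$, this logarithm has a nonzero component at every character of order $p^n$. Thus $\res_p(M_\chi)\neq0$, which gives the first two equalities. It follows that $H_\chi=\Sel_\chi$, and comparing dimensions gives the formula for $s_n$.
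\end{proof}

\subsection{The Bockstein pairing}

Let $\psi:G_S\rightarrow\Gamma\simeq\Z_p$ be the homomorphism with $\psi(\gamma)=1$. The assignment $\gamma\mapsto\chi(\gamma)(1+\varepsilon)$ identifies $R/(\Phi_n^2)$ with the ring of dual numbers $k[\varepsilon]$. A cochain with values in $\bT\otimes_\Lambda k[\varepsilon]$ can then be written as $a_0+\varepsilon a_1$, with $a_0,a_1$ valued in $V_\chi$, and its coboundary is
\begin{equation}\label{eq:cobound}
\partial a_0+\varepsilon\,(\partial a_1-\psi\cup a_0).
\end{equation}
Hence the connecting homomorphism for $0\rightarrow V_\chi\xrightarrow{\varepsilon}\bT\otimes_\Lambda k[\varepsilon]\rightarrow V_\chi\rightarrow0$ is
\[
\beta_\chi:H_\chi\rightarrow\rH^2(G_S,V_\chi),\qquad x\mapsto-\psi\cup x=x\cup\psi.
\]

\begin{defi}
Let $b_\chi:H_\chi\times\Str_{\bar\chi}\rightarrow k$ be given by $b_\chi(x,y)=(\beta_\chi(x),y)_{\rm PT}$.
\end{defi}

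Let $z_\chi\in H_\chi\subset P^1\otimes_\Lambda k$ be the image of $\bz$. It is nonzero, because the coordinates of $\bz$ are coprime.

\begin{lemma}\label{lem:boc}
We have $\ord_{\Phi_n}(g)\geq s_n$, with equality if and only if the right kernel of $b_\chi$ is zero. When equality holds:
\begin{itemize}
\item[(i)] The left kernel of $b_\chi$ is spanned by $z_\chi$.
\item[(ii)] If $b_\chi$ is non-degenerate on $\Str_\chi\times\Str_{\bar\chi}$, then $\ord_{\Phi_n}(c)=0$. Otherwise, $z_\chi\in\Str_\chi$ and $\ord_{\Phi_n}(c)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\ell\in S$ we have $\HH^2_\ell\otimes_\Lambda k=\rH^2(\Q_\ell,V_\chi)=0$. By Nakayama's lemma and \eqref{eq:Y}, it follows that $\Y\otimes_\Lambda R=\HH^2\otimes_\Lambda R$. By the theory of elementary divisors, there are bases $\bz,u_1,\dots,u_m$ of $P^1\otimes_\Lambda R$ and $v_1,\dots,v_m$ of $P^2\otimes_\Lambda R$ such that $A(u_i)=\Phi_n^{a_i}v_i$ with $a_i\geq0$. Then
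\[
\ord_{\Phi_n}(g)=\sum_ia_i,\qquad s_n=\#\{i:a_i\geq1\},\qquad{\rm rank}\,\beta_\chi=\#\{i:a_i=1\}.
\]
This proves the inequality. It also shows that equality holds if and only if all $a_i\leq1$, that is, if and only if $\beta_\chi$ is surjective. By duality, the latter means that $b_\chi$ has zero right kernel.

Assume now that equality holds. Then $\ker(\beta_\chi)$ is a line containing $z_\chi$, which proves (i). The spaces $\Str_\chi$ and $\Str_{\bar\chi}$ have the same dimension, so by (i) the restriction of $b_\chi$ to them is degenerate exactly when $z_\chi\in\Str_\chi$. Since $\HH^1_p\otimes_\Lambda k$ injects into $\rH^1(\Q_p,V_\chi)$, this happens exactly when $\Phi_n$ divides $c$.

Finally, $\Y\otimes_\Lambda R$ is killed by $\Phi_n$, and the same is true of $\Y^\iota\otimes_\Lambda R$ because the ideal $(\Phi_n)$ is stable under $\iota$. By Proposition~\ref{prop:c}, $R/(c)$ is a quotient of the latter module, so $\ord_{\Phi_n}(c)\leq1$.
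\end{proof}

\subsection{$p$-adic heights}\label{subsec:heights}

Let $\omega$ be a N\'eron differential, and complete it to a basis $(\omega,\eta)$ of $\rH^1_{\rm dR}(E/\Q)$. For $t\in\overline{\Q}_p$, let $\langle\cdot,\cdot\rangle_t$ be the cyclotomic $p$-adic height pairing on $E(\Q_n)$ attached to the line spanned by $\eta+t\omega$; see \cite{Nek93}, and also \cite{BPR} and \cite[\S4]{Kob13}. It is symmetric and $\Gamma$-invariant, it takes values in $\Q_p$ when $t=0$, and
\begin{equation}\label{eq:pencil}
\langle P,Q\rangle_t=\langle P,Q\rangle_0+\kappa\, t\cdot{\rm Tr}\bigl(\log_\omega(P)\log_\omega(Q)\bigr).
\end{equation}
Here $\kappa\in\Q_p^\times$ depends only on normalizations, and ${\rm Tr}$ is the trace to $\Q_p$ from the completion of $\Q_n$ at $p$. The eigenvalues of Frobenius generate $\Q_p(\sqrt{-p})$. Therefore the canonical pairings correspond to two distinct values of $t$, which are conjugate over $\Q_p$.

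The following comparison is well known (\emph{cf.} \cite{Wut} and \cite[\S5]{BKS}). We indicate how it is read off from \eqref{eq:PT}.

\begin{prop}\label{prop:height}
On $M_\chi\times(M_{\bar\chi}\cap\Str_{\bar\chi})$, the pairing $\langle\cdot,\cdot\rangle_t$ is independent of $t$ and is a nonzero constant multiple of $b_\chi$.
\end{prop}

\begin{proof}
In the construction of \cite[\S\S2, 4]{Nek93}, the height $\langle x,y\rangle_t$ is a sum of local terms attached to a mixed extension of $x$ and $y$. Such an extension amounts to a $1$-cochain $f$ with values in $k(1)$ satisfying $\partial f=x\cup y$. At a place where $y=\partial t_\ell$ is trivial, the local term does not involve the splitting of the Hodge filtration: it is the value of the id\`ele class character on the class of the $1$-cocycle $f+x\cup t_\ell$. For $y\in\Str_{\bar\chi}$ this applies at all places. Thus, up to a nonzero constant accounting for normalizations and for the degree of $\Q_n$, the height equals
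\[
\sum_{\ell\in S}\inv_\ell\bigl(\psi\cup(f+x\cup t_\ell)\bigr).
\]
This is the right-hand side of \eqref{eq:PT} for $a=\psi\cup x$ and $\rho=-\psi\cup f$, so it equals $-b_\chi(x,y)$.
\end{proof}

\begin{prop}\label{prop:layer}
We have $\ord_{\Phi_n}(g)\geq e_n-1$. Suppose that $e_n\geq1$ and that equality holds. Then $\sha_\chi=0$, $H_\chi=M_\chi$, the right kernel of $b_\chi$ is zero, and
\[
\ord_{\Phi_n}(c)=\begin{cases}0&\text{if $\Reg_n^{\rm str}\neq0$,}\\1&\text{if $\Reg_n^{\rm str}=0$.}\end{cases}
\]
\end{prop}

\begin{proof}
We may assume $e_n\geq1$. Lemmas~\ref{lem:layers} and~\ref{lem:boc} give
\[
\ord_{\Phi_n}(g)\geq s_n=e_n-1+\dim_k\sha_\chi,
\]
and all the assertions except the last one follow. In the case of equality, the space on which $\Reg_n^{\rm str}$ is computed becomes, after extending scalars to $k$, the direct sum of the spaces $\Str_{\chi'}$ for $\chi'$ of order $p^n$. By $\Gamma$-invariance, $\Str_{\chi'}$ pairs trivially with every summand other than $\Str_{\bar\chi'}$, and the resulting pairings are permuted transitively by ${\rm Gal}(k/\Q_p)$. Hence Proposition~\ref{prop:height} shows that $\Reg_n^{\rm str}\neq0$ if and only if $b_\chi$ is non-degenerate on $\Str_\chi\times\Str_{\bar\chi}$. Now apply Lemma~\ref{lem:boc}(ii).
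\end{proof}

\subsection{The trivial character}

We now take $n=0$, so that $X$ maps to $\varepsilon$. The next lemma is a variant of Rubin's formula \cite{Rub} expressing heights in terms of derivatives of Iwasawa cohomology classes.

\begin{lemma}\label{lem:recip}
Suppose that $c=Xc_1$ with $c_1\in\Lambda$. Then $z_\one\in\Str_\one$, and for every $x\in H_\one$ we have
\[
b_\one(x,z_\one)=c_1(0)\cdot\inv_p\bigl(\res_p(x)\cup\bw_\one\bigr).
\]
\end{lemma}

\begin{proof}
Represent the image of $\bz$ in $\rH^1(G_S,\bT\otimes_\Lambda\Q_p[\varepsilon])$ by a cocycle $z_0+\varepsilon z_1$. By \eqref{eq:cobound}, $z_0$ is a cocycle representing $z_\one$, and $\partial z_1=\psi\cup z_0$.

At each $\ell\in S$, this class restricts to the class of $\varepsilon w_\ell$ for a cocycle $w_\ell$ with values in $V$. Indeed, for $\ell=p$ we may take $w_p$ representing $c_1(0)\bw_\one$, and for $\ell\neq p$ we may take $w_\ell=0$ because the local cohomology vanishes. Using \eqref{eq:cobound} again, we find $t_\ell,t'_\ell\in V$ such that
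\[
\res_\ell(z_0)=\partial t_\ell,\qquad\res_\ell(z_1)=\partial t'_\ell-\psi\cup t_\ell+w_\ell.
\]
In particular $z_\one\in\Str_\one$. We evaluate \eqref{eq:PT} with $a=x\cup\psi$ and $y=z_0$. The cochain $\rho=-x\cup z_1$ satisfies $\partial\rho=x\cup\psi\cup z_0$, and locally at $\ell$ we have
\[
a\cup t_\ell-\rho=x\cup(\psi\cup t_\ell+z_1)=x\cup(w_\ell+\partial t'_\ell).
\]
Summing the local invariants gives the formula.
\end{proof}

\begin{prop}\label{prop:X}
\hfill
\begin{itemize}
\item[(i)] If $e_0\geq1$, then $Xg$ divides $d$. If in addition $\ord_X(g)=e_0-1$, then $\ord_X(d)=e_0=r_p$.
\item[(ii)] If $\ord_X(g)=0$, then $\ord_X(d)=r_p\leq1$.
\end{itemize}
\end{prop}

\begin{proof}
We use the formula $d\doteq X^\tau cg$ of Proposition~\ref{prop:gcd}, together with the identity $\res_p(z_\one)=c(0)\bw_\one$.

Suppose $e_0\geq1$. By Lemma~\ref{lem:layers}, $\res_p(H_\one)=\rH^1_f(\Q_p,V)$. Hence $\tau=1$ whenever $c(0)\neq0$, and so $X$ divides $X^\tau c$ in all cases.

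Suppose further that $\ord_X(g)=e_0-1$. By Proposition~\ref{prop:layer} we have $r_p=e_0$ and $\ord_X(c)\leq1$, and the right kernel of $b_\one$ is zero. If $\ord_X(c)=0$, then $\tau=1$ as above. If $\ord_X(c)=1$, then $z_\one$ is a nonzero element of $\Str_\one$, so $b_\one(x,z_\one)\neq0$ for some $x\in H_\one$. By Lemma~\ref{lem:recip}, $\bw_\one$ then pairs nontrivially with an element of the isotropic line $\rH^1_f(\Q_p,V)$. It therefore lies outside this line, and $\tau=0$. In both cases $\ord_X(X^\tau c)=1$, which completes the proof of (i).

For (ii), Lemma~\ref{lem:boc} gives $s_0=0$ and $c(0)\neq0$, so $H_\one$ is the line spanned by $z_\one$. Thus $r_p=\dim\Sel_\one$ equals $1$ if $\bw_\one\in\rH^1_f(\Q_p,V)$, and $0$ otherwise. In other words, $r_p=\tau=\ord_X(d)$.
\end{proof}

\section{Proof of the main results}

Let $G_E$ and $K_E$ denote the right-hand sides of \eqref{eq:Gr} and \eqref{eq:KP}, respectively, so that $K_E=X^{\min\{1,e_0\}}G_E$. By Propositions~\ref{prop:gcd}, \ref{prop:layer} and~\ref{prop:X}(i), we always have
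\begin{equation}\label{eq:chain}
K_E\;\Big\vert\;X^{\min\{1,e_0\}}g\;\Big\vert\;d.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) follows from Propositions~\ref{prop:c} and~\ref{prop:gcd}.

For (ii), assume \eqref{eq:Gr}. Then $g^\iota\doteq g$, so by (i) the only possible prime factors of $d$ are $X$ and the $\Phi_n$ with $n\geq1$ and $e_n\geq1$. For such $n$, Propositions~\ref{prop:gcd} and~\ref{prop:layer} give
\[
\ord_{\Phi_n}(d)=\ord_{\Phi_n}(g)+\ord_{\Phi_n}(c)=e_n-1+\delta_n.
\]
The equality $\ord_X(d)=r_p$ and the assertion about $r_p$ follow from Proposition~\ref{prop:X}, using its first part if $e_0\geq1$ and its second part if $e_0=0$.

For (iii), note that $d\doteq K_E$ forces \eqref{eq:Gr} by \eqref{eq:chain}. Once \eqref{eq:Gr} holds, part (ii) shows that $d\doteq K_E$ if and only if $r_p=e_0$ and $\delta_n=0$ for all $n\geq1$. The equality $r_p=e_0$ is equivalent to the finiteness of $\sha(E/\Q)[p^\infty]$, so the result follows.
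\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Under \eqref{eq:MC} we have $\gcd(L_p^+,L_p^-)\doteq d$, and the first assertion is Theorem~\ref{thm:A}(iii). It remains to check that \eqref{eq:KP} implies \eqref{eq:MC} when the Galois representation is surjective. Write Kato's zeta element as $h\bz$ with $h\in\Lambda[1/p]$. By Theorem~\ref{thm:Col}(iv) and \eqref{eq:xi},
\[
L_p^\pm\doteq(h/g)\cdot\xi^\pm,
\]
and $h/g\in\Lambda$ by the last assertion of Theorem~\ref{thm:Col}. So \eqref{eq:KP} reads $(h/g)\cdot d\doteq K_E$. Since $K_E$ divides $d$ by \eqref{eq:chain}, $h/g$ is a unit.

For the second assertion, recall that $\Reg_n^{\rm str}=1$ when $e_n\leq1$. The group $\sha(E/\Q)[p^\infty]$ is finite if $L(E,1)\neq0$, by \cite[Cor.~14.3]{Kato}. If $E(\Q)$ is infinite, its finiteness follows from \eqref{eq:Gr} by Theorem~\ref{thm:A}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

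\begin{proof}[Proof of Theorem~\ref{thm:C}]
We extend scalars from $k$ to $\overline{\Q}_p$ throughout. Assume (b). Then Lemma~\ref{lem:layers} gives $s_n=e_n-1$, $H_\chi=M_\chi$ and $H_{\bar\chi}=M_{\bar\chi}$. By Proposition~\ref{prop:height}, the right kernel of $b_\chi$ is contained in that of every height pairing, so it is zero. Lemma~\ref{lem:boc} now yields (a).

Conversely, assume (a). Then Proposition~\ref{prop:layer} applies to both $\chi$ and $\bar\chi$, and in particular $\sha_\chi=0$. We claim that $\langle\cdot,\cdot\rangle_t$ is degenerate on $M_\chi\times M_{\bar\chi}$ for at most one value of $t$; this implies (b).

Suppose first that $\Reg_n^{\rm str}\neq0$. Choose bases of $M_\chi$ and $M_{\bar\chi}$ whose first $e_n-1$ members span $\Str_\chi$ and $\Str_{\bar\chi}$. By \eqref{eq:pencil}, only the last diagonal entry of the Gram matrix depends on $t$. This entry is a nonconstant affine function of $t$, since the trace form is $\Gamma$-invariant and non-degenerate and the last basis vectors have nonzero logarithms. Its cofactor is nonzero by assumption. Hence the determinant is itself a nonconstant affine function of $t$.

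Suppose next that $\Reg_n^{\rm str}=0$, so that $z_\chi\in\Str_\chi$. By Proposition~\ref{prop:height} and Lemma~\ref{lem:boc}(i), the left kernel of $\langle\cdot,\cdot\rangle_t$ is contained in the line spanned by $z_\chi$. Since $b_{\bar\chi}$ has zero right kernel, there is $y\in M_{\bar\chi}$ with $b_{\bar\chi}(y,z_\chi)\neq0$. By symmetry and Proposition~\ref{prop:height},
\[
\langle z_\chi,y\rangle_t=\langle y,z_\chi\rangle_t\neq0.
\]
Thus in this case the pairing is non-degenerate for every $t$, and the claim is proved.

Finally, let $n=0$. By \eqref{eq:pencil}, the discriminants of the two canonical pairings on $E(\Q)$ are conjugate over $\Q_p$, so they vanish simultaneously (in rank one, this is the argument used in \cite[\S4]{Kob13}). Hence (b) and (c) are equivalent. Statement (d) says that $\ord_X(d)=e_0$. It follows from (a) by Proposition~\ref{prop:X}(i), and it implies (a) by \eqref{eq:chain}.
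\end{proof}

\end{document}
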